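\documentclass[12pt]{article}

\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath,tikz}

\begin{document}

\title{Enumeration of alternating-sign arrays on folded rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Razumov and Stroganov found that at the ice point the partition function
of the quarter-turn symmetric alternating-sign matrices of odd order has the
domain-wall partition function as a factor, and deduced the formulas of
Robbins. We prove such a factorization, with all spectral parameters, for
square ice on rectangles with folded corners or a folded side. The
quarter-turn symmetric matrices are the most degenerate members of this class.
For a three-parameter family, which contains the quarter-turn symmetric
matrices of all orders and the half-turn symmetric matrices of even order, the
number of states is shown to be the product of an alternating-sign matrix
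number, a MacMahon number and the determinant of Andrews. A four-parameter
product formula for cross-shaped holes is obtained on the way.
\end{abstract}

\section{Introduction}

A square matrix with entries $0$, $\pm1$ is an alternating-sign matrix if the
nonzero entries of every row and column alternate in sign and add up to $1$.
There are $A(n)=\prod_{i=0}^{n-1}(3i+1)!/(n+i)!$ such matrices of order $n$
\cite{Zei,Kup96}. For the matrices invariant under a quarter-turn Robbins
\cite{Rob} conjectured that
\begin{equation}
A_{\mathrm{QT}}(4n+\delta)=A(n)^2A_{\mathrm{HT}}(2n+\delta),
\qquad \delta=-1,0,1, \label{robbins}
\end{equation}
where $A_{\mathrm{HT}}$ counts the matrices invariant under a half-turn.
Kuperberg \cite{Kup02} proved the case $\delta=0$, and Razumov and Stroganov
\cite{RS} the cases $\delta=\pm1$. They expressed the relevant square-ice
partition function through two Pfaffians and showed that at the ice point it
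is divisible by the domain-wall partition function. Aval and Duchon \cite{AD}
obtained an analogue for the orders $4n+2$, and Fischer and Saikia \cite{FS}
refined (\ref{robbins}) according to the first row. By a different method
Cantini and Sportiello \cite{CS} showed that the number of ice states on what
they call a dihedral domain is $A(n)$ times the number of fully packed loop
configurations with a certain link pattern. For the three-bundle domain they
identified the last factor as a MacMahon number. Their result allows one
spectral parameter, and their domains do not include the model of \cite{RS}.

In the present paper we extend the ice-point factorization of \cite{RS}, with
all spectral parameters, to a large class of domains, and we embed
(\ref{robbins}) in product formulas with three and four parameters.

In Section 2 we introduce folded rectangles. The main example is as follows.
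Call an array with entries $0,\pm1$ a sign array if all partial sums of its
rows, taken from the left, and of its columns, taken from the top, are $0$ or
$1$. Denote the row and column sums by $r_i$ and $c_i$. For
$\epsilon\in\{0,1\}$ the states of the folded rectangle
$\Lambda_\epsilon(m,d,k)$ are the $m\times(m+2d+k)$ sign arrays with
\begin{equation}
\begin{gathered}
r_i+c_i=1\quad(1\le i\le m),\qquad
c_{m+i}+c_{m+2d+k+1-i}=1\quad(1\le i\le d),\\
c_{m+d+i}=\epsilon\quad(1\le i\le k).
\end{gathered}\label{lambda}
\end{equation}

In Section 3 we derive a rule for cutting a bundle of parallel lines, and in
Section 4 we use it to find the partition function of quarter-turn symmetric
arrays with a cross-shaped hole.

In Section 5 we prove an identity which replaces a folded corner by a
combination of ordinary corners. It implies our first main result: \emph{the
partition function of every folded rectangle is the domain-wall partition
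function times a trigonometric polynomial given by an explicit finite sum.}

In Section 6 we set the spectral parameters to zero and obtain the second main
result. \emph{Let $m=2l+d+\epsilon k$ with $l\ge0$, and $n=m-l$. Then}
\begin{equation}
\sum z^{c_{m+1}+\dots+c_{m+d}}
=A(n)\,M\bigl(l,n,n+d+(1-\epsilon)k\bigr)
\det_{0\le i,j<d}\left(\delta_{ij}+z\binom{k+i+j}{i}\right),
\label{main}
\end{equation}
\emph{where the sum is over the states of $\Lambda_\epsilon(m,d,k)$.} For other
$m$ there are no states. Here
\[
M(r,s,t)=\prod_{i=1}^r\prod_{j=1}^s\frac{i+j+t-1}{i+j-1}
\]
is the number of plane partitions in an $r\times s\times t$ box. At $z=1$ the
determinant is the one evaluated by Andrews \cite{And}, so that (\ref{main})
becomes a product formula. The enumerations of \cite{RS} are the case $d=0$,
$k=1$. All our results concern the ice point; we do not extend the Pfaffian
formulas of \cite{RS} for a general crossing parameter.

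We put $\eta=\pi/3$ and use the abbreviations
\[
[x]=\frac{\sin x}{\sin\eta},\quad a(x,y)=[\eta-x+y],\quad b(x,y)=a(y,x),\quad
f(x,y)=\frac{b(x,y)}{[x-y]},\quad t(x)=\frac{b(x,0)}{a(x,0)}.
\]
Then
\begin{equation}
[2\eta-x]=[\eta+x],\qquad [x-y]=a(x,0)\,a(y,0)\bigl(t(x)-t(y)\bigr).
\label{trig}
\end{equation}
Lists of parameters are denoted by capital letters, and $XY$ is the
concatenation of $X$ and $Y$. The symbols $a(X,Y)$, $b(X,Y)$, $f(X,Y)$ and
$[X-Y]$ stand for products over all $x\in X$ and $y\in Y$. The complement of a
sublist $S$ is $S'$.

\section{Square-ice models related to folded rectangles}

By a pattern we mean a finite family of plane curves, called lines, with
transversal double points. Each line has an initial end, a spectral parameter
and a prescribed sum, which is $1$ unless we say that it is $0$. A state
assigns $0$ or $\pm1$ to every crossing so that along each line the partial
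sums are $0$ or $1$ and the total sum is the prescribed one.

Put on every edge an arrow, pointing forwards if the partial sum is $0$ and
backwards if it is $1$. For a line of sum $1$ the arrows do not depend on which
end is initial. A crossing with a nonzero entry has weight $1$. At a zero entry
the arrows pass through along both lines, and the weight is $a(x,y)$, where the
arrow of the line $y$ is obtained from that of the line $x$ by a clockwise
turn. Thus for a row $x$ read from the left and a column $y$ read from the top
a zero has weight $a(x,y)$ if the two partial sums agree, and $b(x,y)$
otherwise. Up to normalization these are the square-ice weights of
\cite{Kup02,RS} with the overall parameter $e^{\mathrm i\eta}$. They are not
changed by rotations, by deformations of the pattern, or by reversal of all
arrows. The partition function is the sum over the states of the products of
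the weights. When all spectral parameters vanish it is the number of states.

The pattern with $n$ rows $X$ and $n$ columns $Y$ gives the domain-wall
partition function. By a theorem of Stroganov \cite{Str} and Okada \cite{Oka}
it is a symmetric function of all its $2n$ parameters, so we denote it by
$Z(XY)$. It equals $A(n)$ at the origin, and $Z(\varnothing)=1$. The recursive
relation of Korepin \cite{Kor} reads
\begin{equation}
Z(L,x,x+\eta)=a(x,L)\,Z(L). \label{korepin}
\end{equation}
Indeed, give $x$ to the first row and $x+\eta$ to the last column. As
$b(x,x+\eta)=0$, their common entry is $1$, their other entries are zeros, and
$a(y,x+\eta)=a(x,y)$.

Take now a rectangular grid of rows and columns. To \emph{fold a corner} to
depth $d$ means to remove the $d\times d$ square at this corner and, for
$i\le d$, to join the $i$th row and the $i$th column, counted from the corner,
into one line. To \emph{fold the bottom side} means to join the lower ends of
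the $i$th column from the left and the $i$th column from the right, for all
columns except $k\ge0$ middle ones. These middle columns all get the same sum
$\epsilon$. A \emph{folded rectangle} is a pattern of one of the following two
kinds.
\begin{itemize}
\item[(i)] At most three corners are folded. No row of the grid meets both an
upper and a lower removed square, and no column meets both a left and a right
one.
\item[(ii)] The bottom side is folded, and the upper right corner is folded to
a depth $m\ge0$ which exceeds neither the number of rows nor the number of
joined pairs of columns.
\end{itemize}
In the absence of middle columns these are dihedral domains in the sense of
\cite{CS}.

The pattern $\Lambda_\epsilon(m,d,k)$ is the one of kind (ii) made from $m$
rows and $2m+2d+k$ columns. It is shown on the left of Figure \ref{fig}, where
$|X|=m$, $|Y|=d$ and $|W|=k$. Its last column can be slid along the lines $X$
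until it becomes a row lying under the first $m$ columns. We call this
deformation \emph{turning}. Turning $d$ columns gives the middle picture.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6,font=\small]
\draw (0,1) rectangle (5,3);
\foreach \x in {2,3,4} \draw (\x,1)--(\x,3);
\node at (-.5,2) {$X$}; \node at (1,3.4) {$X$}; \node at (2.5,3.4) {$Y$};
\node at (3.5,3.4) {$W$}; \node at (4.5,3.4) {$Y$};
\draw[dashed] (2.5,1) to[out=-90,in=-90] (4.5,1);
\draw[dashed,rounded corners] (5,2)--(5.6,2)--(5.6,-.6)--(1,-.6)--(1,1);
\begin{scope}[xshift=8.5cm]
\draw (0,1) rectangle (4,3); \draw (0,0) rectangle (2,3); \draw (3,1)--(3,3);
\node at (-.5,2) {$X$}; \node at (-.5,.5) {$Y$}; \node at (1,3.4) {$X$};
\node at (2.5,3.4) {$Y$}; \node at (3.5,3.4) {$W$};
\draw[dashed] (2,.5) to[out=0,in=-90] (2.5,1);
\draw[dashed,rounded corners] (4,2)--(4.6,2)--(4.6,-.6)--(1,-.6)--(1,0);
\end{scope}
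\begin{scope}[xshift=16cm]
\draw (0,1) rectangle (4,3); \draw (0,0) rectangle (3,3); \draw (2,0)--(2,3);
\node at (-.5,2) {$X$}; \node at (-.5,.5) {$U$}; \node at (1,3.4) {$X$};
\node at (2.5,3.4) {$V$}; \node at (3.5,3.4) {$W$};
\draw[dashed,rounded corners] (4,2)--(4.6,2)--(4.6,-.6)--(1,-.6)--(1,0);
\end{scope}
\end{tikzpicture}
\caption{Two drawings of $\Lambda_\epsilon(m,d,k)$, and the pattern for a
cross-shaped hole. A dashed curve stands for a family of parallel arcs.}
\label{fig}
\end{figure}

Four rotated copies of a state of $\Lambda_\epsilon(m,d,k)$ fill a frame of
width $m$ in a square of order $2m+2d+k$. For $d=k=0$ we get the quarter-turn
symmetric alternating-sign matrices of order $2m$. For $d=0$, $k=1$, putting
$1-2\epsilon$ in the centre, we get those of order $2m+1$. Summing all entries
by rows and by columns, we find from (\ref{lambda}) that
\begin{equation}
2(c_1+\dots+c_m)=m-d-\epsilon k. \label{charge}
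\end{equation}
So for $m=d+\epsilon k$ the first $m$ columns vanish. If moreover $k=0$, the
rest of the array is the upper half of a half-turn symmetric alternating-sign
matrix of order $2m$.

We also need the pattern on the right of Figure \ref{fig}, with $|X|=m$,
$|U|=q$, $|V|=p$ and $|W|=k$. Its states are the sign arrays with $m$ rows of
length $m+p+k$ followed by $q$ rows of length $m+p$, such that $r_i+c_i=1$ for
$i\le m$, the columns $W$ have sum $\epsilon$, and the rows $U$ and the columns
$V$ have sum $1-\epsilon$. Four rotated copies of such an array fill a square
of order $2m+p+q+k$ with a cross-shaped hole. We denote the partition function
by $Z_\epsilon(X;U,V,W)$.

\section{Relations involving bundles of lines}

A bundle is a family of lines with the same sum which run side by side from
beginning to end. Left and right will refer to the direction of reading. The
partial sums on two neighbouring lines, with parameters $x$ on the left and $y$
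on the right, label a basis of $\mathbb C^2\otimes\mathbb C^2$. Let
$\check R(x,y)$ fix $|00\rangle$ and $|11\rangle$, and let
\[
\check R(x,y)|01\rangle=\frac{|01\rangle+[x-y]\,|10\rangle}{b(x,y)},\qquad
\check R(x,y)|10\rangle=\frac{|10\rangle+[x-y]\,|01\rangle}{b(x,y)}.
\]
If $\mathcal T(x,y)$ describes the crossing of the two lines by a third line
with given arrows at its ends, then the Yang--Baxter equation says that
$\check R(x,y)\mathcal T(x,y)=\mathcal T(y,x)\check R(x,y)$. Hence $\check R$
can be moved along a bundle, exchanging the two parameters, and it disappears
at either end. In particular, a partition function is symmetric in the
parameters of a bundle.

Let a bundle have generic parameters $X$. For $S\subset X$ put $s=|S|$ and
$s'=|S'|$. Let $\check R_S^{\mathrm{in}}$ and $\check R_S^{\mathrm{out}}$ be
products of operators $\check R$ which take the order $SS'$ to $X$ and the
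order $X$ to $S'S$, each factor moving a line of $S$ to the right across a line
of $S'$. Define
\[
|S\rangle=\check R_S^{\mathrm{in}}|1^s0^{s'}\rangle,\qquad
\langle S|=\langle0^{s'}1^s|\check R_S^{\mathrm{out}}.
\]
This is the $F$-basis of Maillet and Sanchez de Santos \cite{MS}; for its use
in lattice models on a cone see \cite{GZJ,GG}. We claim that
\begin{equation}
\sum_{S\subset X}f(S,S')\,|S\rangle\langle S|=1. \label{unity}
\end{equation}
Draw the bundle as rows and cross it by a column of sum $0$ with parameter $w$.
If this column is not zero, it contains a $1$ with a $-1$ below it. This is
impossible when the incoming partial sums of the rows are $1^s0^{s'}$, and also
when the outgoing ones are $0^{s'}1^s$. Therefore $|S\rangle$ and $\langle S|$
are right and left eigenvectors of the column operator with the eigenvalue
$b(S,w)a(S',w)$. These eigenvalues are distinct, so vectors and covectors with
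different labels are orthogonal. Finally,
$\check R_S^{\mathrm{out}}\check R_S^{\mathrm{in}}$ has $ss'$ factors, and to
pass from $1^s0^{s'}$ to $0^{s'}1^s$ each of them must move a $1$ to the right.
This gives $\langle S|S\rangle=1/f(S,S')$ and proves (\ref{unity}). Since
$\check R$ commutes with the exchange of $0$ and $1$, the identity also holds
after this exchange.

Insert (\ref{unity}) at any place of the bundle and move the operators
$\check R$ to its ends. We obtain the following \emph{cutting rule}. Fix
$\gamma\in\{0,1\}$. The partition function is the sum over $S\subset X$ of
$f(S,S')$ times the partition function in which
\begin{itemize}
\item the lines $S$ arrive at the cut to the right of the lines $S'$ and leave
it to the left of them;
\item at the cut the lines $S$ have partial sum $\gamma$, and the lines $S'$
have partial sum $1-\gamma$.
\end{itemize}
The rule holds separately for each number of ones at the cut. Note that for
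rows the right-hand lines are the lower ones, and for columns read downwards
they are those on the left of the page.

Here is one more consequence of (\ref{unity}). Consider rectangular sign arrays
with rows $Xx$, columns $Yw$ and prescribed sums, the last column having sum
$1$, and let $w=x+\eta$. If the last row has sum $0$, the partition function
vanishes, because the lower right entry is a zero of weight $b(x,w)=0$. If the
last row has sum $1$, the partition function $\Phi$ satisfies
\begin{equation}
\Phi(Xx;Yw)|_{w=x+\eta}=a(x,XY)\,\Phi(X;Y), \label{corner}
\end{equation}
with the same sums of the lines $X$ and $Y$ on both sides. Indeed, the
covectors $\langle S|$ form a basis, so it suffices to check (\ref{corner}),
for every ordering of $X$ and of $Y$, when the rows and columns of sum $0$ come
first. Then they consist of zeros, and one with parameter $y$ contributes the
factor $a(x,y)$ at its crossing with the last column or row. The rest of the
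array has domain-wall boundary conditions, and (\ref{korepin}) applies.

\section{Cross-shaped holes and the domain-wall partition function}

For three lists with $|P|+|Q|+|R|=2\nu$ put
\begin{equation}
H(P;Q,R)=\sum_{\substack{S\subset P\\ |S|=\nu-|Q|}}
\frac{b(S,Q)\,a(S',R)}{[S-S']}. \label{H}
\end{equation}
Sums of this form go back to Sylvester. Related weighted counts of plane
partitions occur in \cite{ZJ}. We prove that
\begin{align}
Z_0(X;U,V,W)&=Z(XUV)\,H(X;XUW,XVW), && m+p+q=2n, \label{Z0}\\
Z_1(X;U,V,W)&=Z(XW)\,H(XV;XU,XUVW), && m+k=2n. \label{Z1}
\end{align}

Let $\epsilon=0$. Cut the bundle $X$ between its rows and its columns, with
$\gamma=1$. In the term labelled by $S$ the rows are, from the top, $S'$, $S$,
$U$ with sums $0$, $1$, $1$. The columns are, from the left, $S$, $S'$, $V$,
$W$ with sums $0$, $1$, $1$, $0$. The rows $S'$ and the columns $S$ consist of
zeros. So do the columns $W$, one after another from the right, since the
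partial sums of the rows leaving them are $0^{s'}1^s$. What remains is the
domain-wall pattern with rows $SU$ and columns $S'V$. It has states only if
$|S|=n-q$, and then its partition function is $Z(XUV)$, whatever $S$ is. Thus
\[
Z_0(X;U,V,W)=Z(XUV)\sum_{|S|=n-q}f(S,S')\,a(S',XVW)\,a(SU,S)\,b(S,W).
\]
Since $b(S,S')\,a(SU,S)\,b(S,W)=b(S,XUW)$, this is (\ref{Z0}).

For (\ref{Z1}) we use induction on $|V|$. If $V$ is empty, turning the rows $U$
into columns gives $Z_0(X;\varnothing,W,U)$, and (\ref{Z1}) follows from
(\ref{Z0}). Next consider $Z_1(Xx;U,V,Ww)$ at $w=x+\eta$ and apply
(\ref{corner}) to the rectangle formed by the rows $Xx$. The row $x$ must have
sum $1$, and it is deleted together with the column $w$. The column $x$ stays
and has sum $0$. Therefore
\begin{equation}
Z_1(Xx;U,V,Ww)|_{w=x+\eta}=a(x,X)\,a(x,XxVW)\,Z_1(X;U,xV,W). \label{step}
\end{equation}
By the induction hypothesis the left-hand side is
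$Z(XxWw)\,H(XxV;XxU,XxUVWw)$. At $w=x+\eta$ the first factor is
$a(x,XW)Z(XW)$ by (\ref{korepin}). As $b(y,x)=a(y,w)=a(x,y)$, the second factor
is $a(x,XxV)\,H(XxV;XU,XxUVW)$. Cancelling the common factors in (\ref{step})
we get (\ref{Z1}) with $xV$ in place of $V$.

\section{Unfolding of a corner and partition function}

Suppose that a pattern contains a bundle $Y$ of $d$ lines of sum $1$ which goes
round a vacant $d\times d$ square in the following way. The lines reach the
left side of the square as rows and its upper side as columns, and the $i$th
row from the top is joined to the $i$th column from the left. This happens at a
folded lower right corner, and also in the middle picture of Figure \ref{fig}.
The square divides each line into a row part and a column part, and we read
both towards the square. Fix $\epsilon\in\{0,1\}$, and let $Z^{(r)}$ be the
contribution of the states in which exactly $r$ row parts have sum
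$1-\epsilon$.

For a decomposition $Y=U\sqcup V$ define a new pattern. Separate the row parts
from the column parts. Give the row parts the parameters $U$, $V$ from the top,
and the column parts the parameters $V$, $U$ from the left. Prolong the rows
$U$ and the columns $V$ into the square so that they cross each other, and give
them the sum $1-\epsilon$. Give the rows $V$ and the columns $U$ the sum
$\epsilon$. Let $Z_{U,V}$ be the partition function of this pattern. We claim
that
\begin{equation}
Z^{(r)}=\sum_{\substack{Y=U\sqcup V\\ |U|=r}}\frac{Z_{U,V}}{[V-U]}.
\label{unfold}
\end{equation}

For $U_1,V_1\subset Y$ let $\Psi(U_1,V_1)$ be the partition function with
separated parts and no prolongation, in which the upper row parts carry $U_1$,
the leftmost column parts carry $V_1$, these have sum $1-\epsilon$, and all
other parts have sum $\epsilon$. The other row parts carry $Y\setminus U_1$,
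and the other column parts carry $Y\setminus V_1$. Cutting the bundle $Y$ at
the square, with $\gamma=\epsilon$, we get
\begin{equation}
Z^{(r)}=\sum_{\substack{Y=U\sqcup V\\ |U|=r}}f(V,U)\,\Psi(U,V). \label{cutY}
\end{equation}

Now cut the rows $U$ and the columns $V$ of $Z_{U,V}$ just before the block in
which they cross. Write $U=U_1\sqcup I$ and $V=V_1\sqcup J$, where $I$ and $J$
have partial sum $\epsilon$ at the cuts. We use $\gamma=\epsilon$ for the rows
and $\gamma=1-\epsilon$ for the columns, which gives the factor
$f(I,U_1)f(V_1,J)$. Before the cuts we then have $\Psi(U_1,V_1)$. Inside the
block the rows $U_1$ are the lowest and the columns $V_1$ are the rightmost.
They enter with partial sum $1-\epsilon$, which is the value with which all
lines leave the block. Hence they consist of zeros with weights $a$. The
remaining block $I\times J$ has domain-wall boundary conditions, with all
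arrows reversed if $\epsilon=1$. So
\[
Z_{U,V}=\sum_{|I|=|J|}f(I,U_1)\,f(V_1,J)\,a(U_1,V_1)\,a(U_1,J)\,a(I,V_1)\,
Z(IJ)\,\Psi(U_1,V_1).
\]
Divide this by $[V-U]=[V_1-U_1][J-U_1][V_1-I][J-I]$ and use
$a(x,y)/[y-x]=f(y,x)$. The general term becomes
\[
f(V_1,U_1)\,f(IJ,U_1)\,f(V_1,IJ)\,Z(IJ)\,\Psi(U_1,V_1)\cdot\frac1{[J-I]}.
\]
In the right-hand side of (\ref{unfold}) collect the terms with given $U_1$ and
$V_1$. They correspond to all divisions of $Y\setminus U_1V_1$ into halves $I$
and $J$, and only the last factor depends on the division. By (\ref{trig}) the
sum of $1/[J-I]$ is a multiple of
\[
\sum_{I,J}\ \prod_{x\in I,\ y\in J}\frac1{t(y)-t(x)}.
\]
This is a symmetric function of the variables $t$ with at most simple poles on
the diagonals, hence a polynomial. It is homogeneous of degree $-|I|^2$, so it
vanishes unless $I$ and $J$ are empty. The surviving terms are those of
(\ref{cutY}), and (\ref{unfold}) is proved.

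Apply (\ref{unfold}) to the middle picture of Figure \ref{fig}. After the rows
$V$ are turned back into columns, $Z_{U,V}$ becomes $Z_\epsilon(X;U,V,YW)$.
Thus (\ref{Z0}) and (\ref{Z1}) give for $\Lambda_\epsilon(m,d,k)$
\begin{align}
Z^{(r)}&=Z(XY)\sum_{|U|=r}\frac{H(X;XYWU,XYWV)}{[V-U]}, &&\epsilon=0,
\label{F0}\\
Z^{(r)}&=Z(XYW)\sum_{|U|=r}\frac{H(XV;XU,XYYW)}{[V-U]}, &&\epsilon=1.
\label{F1}
\end{align}

Consider now any folded rectangle $\Lambda$ with at least one folded corner.
For kind (i) the unfolded corners divide the boundary into stretches. Choose a
stretch containing folded corners, and in it a corner of the least depth $d$.
For kind (ii) choose the only folded corner, and let $d$ be its depth. In both
cases the $d$ lines through this corner form a bundle $Y$, which follows the
boundary from one unfolded corner to the next. It crosses itself if these two
corners coincide. Put $\chi=1$ in that case and $\chi=0$ otherwise.

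Rotate the chosen corner to the lower right position and apply (\ref{unfold})
with the value $\epsilon=0$, independently of the sum of the middle columns.
The row parts $V$ and the column parts $U$ have sum $0$ and are the outermost
lines. An entry of an outermost line is the first entry of the line crossing
it, so it is not negative. Hence these parts consist of zeros. Their total
weight is $b(V,Q)a(U,R)/b(V,U)^\chi$, where $Q$ and $R$ list the parameters of
the lines crossed by a row part and by a column part. The denominator corrects
for the crossings counted twice.

Delete these parts. On each side traversed by the bundle this removes $|V|$ or
$|U|$ outer rows or columns, and the depths of the other corners on its way
drop by the same numbers. The conditions in (i) or (ii) are preserved. So we
are left with a folded rectangle $\Lambda(U,V)$ with fewer folded corners, and
\begin{equation}
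Z_\Lambda=\sum_{Y=U\sqcup V}\frac{b(V,Q)\,a(U,R)}{[V-U]\,b(V,U)^\chi}\,
Z_{\Lambda(U,V)}. \label{rec}
\end{equation}
Each parameter of $Y$ survives on exactly one line. Therefore the list $L$ of
the parameters of all lines of sum $1$ is the same for $\Lambda$ and for every
$\Lambda(U,V)$.

After at most three steps no folded corner is left. For kind (i) we reach plain
rectangles, with partition function $Z(L)$ if the rectangle is a square and $0$
otherwise. For kind (ii) we reach rectangles with rows $X$, $d'$ joined pairs
of columns and $k$ middle columns. Such a rectangle has states only if
$|X|=d'+\epsilon k$. In this case, by (\ref{charge}), its partition function is
that of $\Lambda_\epsilon(|X|,d',k)$ divided by $a(X,X)$, and (\ref{F0}),
(\ref{F1}) exhibit the factor $Z(L)$. Thus \emph{for every folded rectangle
which has states}
\begin{equation}
Z_\Lambda=Z(L)\,K_\Lambda, \label{fact}
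\end{equation}
\emph{where $K_\Lambda$ is the finite sum of products of sines and their
inverses given by (\ref{F0})--(\ref{rec}).}

The denominators of $K_\Lambda$ are products of factors $[x-y]$ and $a(x,y)$,
with $x$ and $y$ in $L$. The function $Z(L)$ does not vanish identically on any
component of their zero sets. This follows from $Z(0,\dots,0)>0$, from
(\ref{korepin}), and from the fact that a shift of a parameter by $\pi$ can
only change the sign of $Z$. Since $Z_\Lambda$ has no poles, $K_\Lambda$ is a
trigonometric polynomial. For example, for kind (i) with a single folded corner
(\ref{rec}) gives $K_\Lambda=H(Y;Q,R)$.

\section{Zero spectral parameters and enumerations}

We first evaluate $H$. Let $s=\nu-|Q|$, $s'=\nu-|R|$ and $u=\nu-|P|$ be
nonnegative, so that $|Q|=u+s'$ and $|R|=u+s$. If $Q$ and $R$ consist of zeros,
then by (\ref{trig})
\[
H(P;Q,R)=\prod_{x\in P}a(x,0)^u\sum_{|S|=s}
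\frac{\prod_{x\in S}t(x)^{u+s'}}{\prod_{x\in S,\,y\in S'}(t(x)-t(y))}.
\]
The sum is the Laplace expansion of the bialternant formula for the Schur
function of the rectangular partition $(u^s)$ in the $s+s'$ variables $t(x)$.
Since $t(0)=1$, at the origin
\begin{equation}
H=M(\nu-|P|,\ \nu-|Q|,\ \nu-|R|). \label{HM}
\end{equation}
For one folded corner this recovers the three-bundle formula of \cite{CS}. From
(\ref{Z0}) and (\ref{Z1}) we find that \emph{the number of arrays with a
cross-shaped hole is}
\begin{equation}
\begin{aligned}
&A(n)\,M(n-p,\,n-q,\,n+k), &&\epsilon=0,\quad m+p+q=2n,\quad p,q\le n,\\
&A(n)\,M(n+p,\,n+q,\,n-k), &&\epsilon=1,\quad m+k=2n,\quad k\le n.
\end{aligned}\label{cross}
\end{equation}
The case $p=q=1$, $k=0$ gives the matrices counted in \cite{AD}, and the case
$p=q=0$ is (\ref{main}) with $d=0$.

Let now $d>0$ and $m=2l+d+\epsilon k$, $l\ge0$. Below $\pm$ denotes a sign
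depending only on the lengths of the lists involved. Let $\mathcal V$ be the
space of forms of degree $\nu-1$ in $\cos w$ and $\sin w$, and put
$\phi_x(w)=[w-x]^{\nu-1}$. By (\ref{trig}), in a suitable basis $\phi_x$ has
the coordinates $a(x,0)^{\nu-1}t(x)^i$, $0\le i<\nu$. So the determinant of
$\phi_{x_1},\dots,\phi_{x_\nu}$ is
$\Delta(x_1,\dots,x_\nu)=\prod_{i<j}[x_j-x_i]$. Consider in
$\mathcal V\oplus\mathcal V$ the $2\nu$ vectors
\begin{equation}
(\phi_x,\phi_x),\ x\in P;\qquad(\phi_{x-\eta},0),\ x\in Q;\qquad
(0,\phi_{x+\eta}),\ x\in R. \label{vectors}
\end{equation}
The Laplace expansion with respect to the two summands shows that their
determinant is $\pm\Delta(P)\Delta(Q)\Delta(R)H(P;Q,R)$. In particular $H$ has
no poles. Apply to (\ref{vectors}) the map $(F,G)\mapsto(G,G-F)$ and then lower
all subscripts by $\eta$. As $\phi_{x-2\eta}=\pm\phi_{x+\eta}$, we obtain
\begin{equation}
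H(P;Q,R)=\pm H(R;P,Q). \label{cyclic}
\end{equation}

For independent lists $P$, $Q$, $Y$ with $|P|+2|Q|+d=2\nu$ define
\[
D_r=\sum_{\substack{Y=U\sqcup V\\ |U|=r}}\frac{H(P;QU,QV)}{[V-U]},\qquad
\lambda=\nu-|Q|-d,\qquad\mu=\nu-|P|.
\]
Let $j=c_{m+1}+\dots+c_{m+d}$. Then $r=d-j$ in (\ref{F0}) and $r=j$ in
(\ref{F1}). Using (\ref{cyclic}) in the second case, we see that the states of
$\Lambda_\epsilon(m,d,k)$ with a given $j$ contribute $\pm Z(L)D_{d-j}$, where
$|L|=2n$ and
\begin{equation}
\begin{array}{c|ccccc}
\epsilon&P&Q&\lambda&\mu&\lambda-\mu\\ \hline
0&X&XYW&l&n+d+k&-2d-k\\
1&XYYW&X&n&l&d+k
\end{array}\label{table}
\end{equation}

Take the vectors (\ref{vectors}) with $R=Q$ and add to them the $d$ vectors
$(z\phi_{y-\eta},\phi_{y+\eta})$, $y\in Y$. Expanding by linearity in the new
vectors, we find that the determinant is
\[
\Delta(P)\,\Delta(Q)^2\,\Delta(Y)\,[Y-Q]\sum_{r=0}^d\pm z^rD_r .
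\]
For $x\in Q$ the vector $(z\phi_{x-\eta},\phi_{x+\eta})$ is a combination of
the vectors (\ref{vectors}). So the new vectors can be replaced by divided
differences in which the points $Q$ are included. Let all parameters tend to
zero. We see that at the origin $\sum\pm z^rD_r$ is a nonzero constant times
the determinant of
\begin{gather}
(\phi_0^{(i)},\phi_0^{(i)}),\quad 0\le i<|P|;\qquad
(\phi_{-\eta}^{(i)},0),\ (0,\phi_\eta^{(i)}),\quad 0\le i<|Q|; \label{first}\\
(z\phi_{-\eta}^{(i)},\phi_\eta^{(i)}),\quad|Q|\le i<|Q|+d, \notag
\end{gather}
where the derivatives are taken with respect to the subscript. From now on
$D_r$ denotes the value at the origin. By (\ref{HM}),
\begin{equation}
D_0=M(\mu,\lambda+d,\lambda)>0. \label{D0}
\end{equation}
Hence the vectors (\ref{first}) span a subspace $E$ of codimension $d$.

The form $\phi_x^{(i)}$ has at $w=x$ a zero of order exactly $\nu-1-i$. So the
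derivatives of orders less than $h$ span the forms vanishing at $x$ to order at
least $\nu-h$. Let $\mathcal J$ be the space of forms vanishing at $w=0$ to
order at least $\lambda$, modulo those vanishing to order at least $\lambda+d$.
The formulas
\[
\iota_-G=(G(w+\eta),0),\qquad\iota_+G=(0,G(w-\eta))
\]
define maps from $\mathcal J$ to $(\mathcal V\oplus\mathcal V)/E$, and our
determinant is proportional to $\det(\iota_++z\iota_-)$. By (\ref{D0}) the map
$\iota_+$ is invertible, and
\begin{equation}
\sum_{r=0}^d\pm z^rD_r=D_0\det(1+z\Theta),\qquad\Theta=\iota_+^{-1}\iota_-.
\label{theta}
\end{equation}

To compute $\Theta$, take a binary form $g$ of degree $d-1$ and put
\[
G(w)=[w]^\mu\,[\eta+w]^\lambda\,[\eta-w]^\lambda\,
g\bigl([\eta+w],[\eta-w]\bigr).
\]
Its degree is $\mu+2\lambda+d-1=\nu-1$, and $(G,G)\in E$. This means that
$\Theta$ sends the class of $G(w-\eta)$ to that of $-G(w+\eta)$. In terms of
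$\xi=[w]/[\eta+w]$ we have $[\eta-w]/[\eta+w]=1-\xi$, and (\ref{trig}) gives
\begin{align*}
G(w-\eta)&=[\eta+w]^{\nu-1}\,\xi^\lambda(\xi-1)^\mu\,g(\xi,1),\\
G(w+\eta)&=[\eta+w]^{\nu-1}\,(-\xi)^\lambda(1-\xi)^\lambda\,g(1-\xi,-\xi).
\end{align*}
Identify $\mathcal J$ with $\mathbb C[\xi]/(\xi^d)$ by dividing by
$[\eta+w]^{\nu-1}\xi^\lambda$. Let $T$ be the multiplication by $1-\xi$, and
let $C$ send $g(\xi,1)$ to $g(1-\xi,-\xi)$. Then
$\Theta=\pm T^\lambda CT^{-\mu}$, which is similar to $\pm T^{\lambda-\mu}C$.
In the basis $1,\xi,\dots,\xi^{d-1}$ we have, for any integer $\kappa$,
\[
(T^\kappa C)_{ij}=(-1)^i\binom{\kappa+j}{i+j-d+1}.
\]
Negation of the upper index shows that $T^{-d-\kappa}C$ is $(-1)^{d-1}$ times
the transpose of $T^\kappa C$. The two values of $\lambda-\mu$ in (\ref{table})
add up to $-d$. So in both cases $\Theta$ has the characteristic polynomial of
$\pm T^{d+k}C$.

The operator $C$ has determinant $\pm1$, and $C^{-1}$ sends $g(\xi,1)$ to
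$(-1)^{d-1}g(1,1-\xi)$. Hence the inverse of $T^{d+k}C$ is similar to
$T^{-d-k}C^{-1}=\pm B$, where
\[
B\xi^j=(1-\xi)^{-k-j-1},\qquad\text{that is,}\qquad B_{ij}=\binom{k+i+j}{i}.
\]
The matrix $B$ differs from the positive definite matrix $((k+i+j)!)$ by
positive row and column factors. So its principal minors are positive, and
$\det B=1$. Denoting by $e_j(B)$ the sum of the principal minors of order $j$,
we get from (\ref{theta})
\[
D_{d-j}=\pm D_0\,e_{d-j}(B^{-1})=\pm D_0\,e_j(B).
\]
The number of states with a given $j$ is therefore $\pm A(n)D_0e_j(B)$, and the
sign is plus because this number is not negative. In view of (\ref{table}) and
(\ref{D0}), formula (\ref{main}) is proved.

Andrews \cite{And} showed that $\det(1+B)=\rho_0\rho_1\cdots\rho_{d-1}$, where,
in the form quoted in \cite{Rob}, $\rho_0=2$ and
\[
\rho_{2i-1}=\frac{(k+2i)_{i-1}\,(\frac k2+2i+\frac12)_i}
{(i)_i\,(\frac k2+i+\frac12)_{i-1}},\qquad
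\rho_{2i}=\frac{(k+2i+2)_i\,(\frac k2+2i+\frac32)_{i-1}}
{(i)_i\,(\frac k2+i+\frac32)_{i-1}},
\]
with $(x)_i=x(x+1)\cdots(x+i-1)$. Thus \emph{the number of states of
$\Lambda_\epsilon(m,d,k)$ is}
\begin{equation}
A(n)\,M\bigl(l,n,n+d+(1-\epsilon)k\bigr)\,\rho_0\rho_1\cdots\rho_{d-1}.
\label{product}
\end{equation}
By \cite{CEKZ} the right-hand side of (\ref{main}) is also a product whenever
$z^6=1$. As an example, for $\Lambda_0(4,2,1)$ it equals
$7\cdot84\,(1+4z+z^2)$.

For $k=l=0$ formula (\ref{product}) is Kuperberg's count of the half-turn
symmetric matrices of order $2d$. For $d=0$ and $k\le1$ it says that
$A_{\mathrm{QT}}(4n+\delta)=A(n)M(n,n,n+\delta)$. This is (\ref{robbins}),
because the known ratios \cite{Kup02,RSHT}
\[
\frac{A_{\mathrm{HT}}(2n+1)}{A_{\mathrm{HT}}(2n)}
=\frac34\,\frac{A_{\mathrm{HT}}(2n)}{A_{\mathrm{HT}}(2n-1)}
=\frac{n!\,(3n)!}{(2n)!^2}
\]
give $M(n,n,n+\delta)=A(n)A_{\mathrm{HT}}(2n+\delta)$.

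Finally, two examples show that neither the pattern nor the sums at the hole
can be arbitrary. Folding creates only faces with fewer than four sides.
Surround instead a pentagonal face by five bundles of two lines, each bundle
crossing its two neighbours. This pattern has states, but its partition
function has degree at most $3$ in each parameter, whereas $Z(L)$ has degree
$4$. So (\ref{fact}) fails for it. Next, (\ref{cross}) gives $40$ arrays for
$\epsilon=1$, $m=3$, $p=q=k=1$, and $A(3)=7$ of them have $-1$ where $U$
crosses $V$. After turning, the other $33$ are the $3\times6$ sign arrays with
$r_i+c_i=1$ for $i\le3$ and $(c_4,c_5,c_6)=(0,1,0)$. Here four lines have sum
$1$, but the number of states is not a multiple of $A(2)=2$.

\end{document}
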